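\documentclass[letterpaper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[DIV12]{typearea}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pv}{\mathrm{p.v.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Noncolliding random walks via explicit contours]
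{Bulk universality for noncolliding random walks\\ via explicit contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gorin and Petrov on $N$ noncolliding
Bernoulli random walks with general initial data: after a time $1\ll T\ll N$,
the correlation kernel in the bulk is close to the extended discrete sine
kernel. We work under the original hypotheses, and improve the error from
$o(1)$ to $O(T^{-1/2})$.

The main observation is that the derivative of the action in the double contour
integral for the kernel is an explicit rational function times a function with
positive imaginary part. The rational factor provides explicit contours of
descent and ascent. They depend on the initial data only through the critical
point, are valid at finite $N$, and need no modification near the real line.
The critical point itself comes from the contraction principle.
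\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $\beta\in(0,1)$. Let $N$ independent particles move on $\Z$ in discrete
time, each one stepping to the right with probability $\beta$ and resting
otherwise. Conditioning them never to meet produces the \emph{noncolliding
Bernoulli random walk} $\vec X(t)$ \cite{KOR02}. This is the Markov chain on
strictly increasing $N$-tuples of integers in which a move from $\vec x$ to
$\vec x'$ is allowed when all $x_i'-x_i\in\{0,1\}$, and has probability
\begin{equation}\label{transitions}
  \frac{V(\vec x')}{V(\vec x)}
  \prod_{i=1}^N\beta^{x_i'-x_i}(1-\beta)^{1-x_i'+x_i},
  \qquad V(\vec x)=\prod_{i<j}(x_j-x_i).
\end{equation}

Gorin and Petrov \cite{GP19} proved that this chain reaches local equilibrium
in a short time. If the initial density near the origin stays away from $0$ and
$1$, and the distant particles exert a bounded drift, then at times
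$1\ll T\ll N$ the walk near the origin looks like the extended discrete sine
process of \cite{OR03}. Their result later became an ingredient in Aggarwal's
proof of bulk universality for lozenge tilings \cite{Agg23}.

Here we give a simpler proof of this theorem, together with the formula for the
kernel and the existence of the critical point, which are needed to state it.
Apart from textbook analysis, the only result we quote is the Eynard--Mehta
theorem.

\subsection*{Comparison with earlier work}

The kernel is a double contour integral of essentially
$e^{T(S(z)-S(w))}/(w-z)$, where the action $S$ depends on the whole initial
configuration. By an argument of Okounkov \cite{Oko02}, the sine kernel appears
once the two contours cross at a pair of conjugate critical points of $S$, with
$\Re S$ smaller on the $z$ contour than on the $w$ contour. The difficulty is
to find such contours for general initial data.

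In \cite[Sections 5 and 6]{GP19} the critical point is located by estimating
$\Re S'$ and $\Im S'$ along the boundary of a large region. The contours are
the steepest descent and ascent curves of $S$. These are not explicit, so
further estimates are needed to determine where they end, to reroute them near
the singularities on the real line, and to bound their length and the second
derivative $S''$. None of these estimates is needed below.

For Dyson Brownian Motion one may use a vertical line and the graph of a
function built from the initial data, see \cite{CNV19}. Steepest descent
analyses of related kernels with general boundary data appear in \cite{Gor17}
for lozenge tilings, and in \cite{Him26} for the rising GUE process, where a
rate $T^{-1/2}$ is also obtained.

\subsection*{Method}

All poles of $S'$ are real. The residues are positive inside $(-1,0)$ and
negative outside. From this sign pattern alone it follows that if $\zeta$ is a
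zero of $S'$ in the upper half plane, then
\begin{equation}\label{intro_factorization}
  S'(z)=\Phi'(z)H(z),\qquad
  \Phi'(z)=\frac{(z-\zeta)(z-\bar\zeta)}{z(z+1)},\qquad
  \Im H(z)>0\ \text{ for }\Im z>0.
\end{equation}
Along a level curve of $\Re\Phi$ we have $d\Re S=-\Im H\,d\Im\Phi$, so $\Re S$
is monotone. We therefore integrate over the level set of the elementary
function $\Re\Phi$ through $\zeta$. Its equation separates in the variables
$|z|$ and $|z+1|$, which makes its shape easy to read off.

Factorizations like \eqref{intro_factorization} are known in the theory of
generalized Nevanlinna functions \cite{DLLS00}, \cite{HW13}, but we have not
seen them used to choose contours. We obtain $\zeta$ from a fixed point of a
holomorphic map, an idea borrowed from free probability \cite{BB07},
\cite{HRS07}. In \cite{GP19} the kernel is derived as a limit of the tiling
kernel of \cite{Pet14}. We use Lagrange interpolation instead, as Katori
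\cite{Kat15} did for $\beta=\frac12$. The action $S$, its large $N$ limit, and
the final residue computation are those of \cite{GP19}.

\subsection*{Outline}

Section~\ref{sec:results} contains the statements. The kernel is computed in
Section~\ref{sec:kernel} and rescaled in Section~\ref{sec:setup}.
Section~\ref{sec:critical} proves \eqref{intro_factorization} and finds the
critical point. Section~\ref{sec:asymptotics} constructs the contours and
proves the limit theorems.

\section{Main results}\label{sec:results}

\subsection{Determinantal structure}

Let $\fA=\{a_1<\dots<a_N\}\subset\Z$ be the initial configuration, and put
\begin{equation*}
  A(z)=\prod_{r=1}^N(z-a_r),\qquad q=\frac{\beta}{1-\beta},\qquad
  \Delta t=t_1-t_2,\qquad \Delta x=x_1-x_2.
\end{equation*}
We write $(z)_k=z(z+1)\cdots(z+k-1)$, and set $\binom nk=0$ unless
$0\le k\le n$. A random subset of a discrete space is \emph{determinantal} with
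kernel $K$ if it contains any given distinct points $p_1,\dots,p_k$ with
probability $\det[K(p_i;p_j)]_{i,j=1}^k$.

\begin{theorem}[{\cite[Theorem 2.1]{GP19}}]\label{thm:kernel}
The set of points $(t,x)\in\Z_{\ge1}\times\Z$ visited by the walk started from
$\fA$ is determinantal with kernel
\begin{multline}\label{kernel}
  K_\fA(t_1,x_1;t_2,x_2)
  =-\one_{\Delta t>0}(-1)^{\Delta x}\binom{\Delta t}{\Delta x}\\
  +\frac{t_1!}{(t_2-1)!}\frac1{(2\pi\ii)^2}\int dz\oint\frac{dw}{w-z}\,
  \frac{(z-x_2+1)_{t_2-1}}{(w-x_1)_{t_1+1}}\,
  \frac{\sin\pi w}{\sin\pi z}\,q^{z-w}\,\frac{A(z)}{A(w)}.
\end{multline}
Here $z$ runs upwards along the line $\Re z=x_2-t_2+\frac12$. The $w$ contour
goes once counterclockwise around each point of $\fA\cap[x_1-t_1,x_1]$ and does
not surround $z$.
\end{theorem}

\subsection{Extended discrete sine kernel}

Let $\HH$ be the open upper half plane.

\begin{definition}[\cite{OR03}]
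For $u\in\HH$, the \emph{extended discrete sine kernel} of slope $u$ is
\begin{equation}\label{sine}
  K_u(t_1,x_1;t_2,x_2)=-\frac1{2\pi\ii}\int_{\bar u}^{u}
  (1-y)^{\Delta t}y^{-\Delta x-1}\,dy.
\end{equation}
The path meets the real line once: in $(0,1)$ if $\Delta t>0$, and in
$(-\infty,0)$ if $\Delta t\le0$.
\end{definition}

\subsection{Bulk limit theorems}

Fix scales $D,T,Q$ depending on $N$, with $T\in\Z_{\ge1}$, $T\to\infty$, and
$D\ll T\ll Q\ll N$, where $f\ll g$ means $f/g\to0$. Also fix constants
$0<\rho_-\le\rho_+<1$ and $B>0$. We refer to these choices, together with
$\beta$, as the \emph{parameters}. An $N$-point configuration $\fA$ is
\emph{admissible} if it satisfies the following two conditions.

\begin{assumption}[Local density]\label{ass:density}
Each segment of length $D$ in $[-Q,Q]$ contains between $\rho_-D$ and $\rho_+D$
points of $\fA$.
\end{assumption}

\begin{assumption}[Intermediate scales]\label{ass:drift}
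$\bigl|\sum_{r\colon T\le|a_r|\le N}1/a_r\bigr|\le B$.
\end{assumption}

These are the hypotheses of \cite{GP19}. There the second one is imposed on all
ranges $RT\le|a_r|\le\delta N$, and we need only $R=\delta=1$. Define
\begin{equation}\label{Sprime}
  S'(z)=\sum_{r=1}^N\frac1{Tz-a_r}+\sum_{j=1}^{T-1}\frac1{Tz+j}
  -\pi\cot(\pi Tz)+\log q.
\end{equation}

\begin{proposition}[{\cite[Proposition 2.6]{GP19}}]\label{prop:root}
There are $N_0$ and a compact set $\cK\subset\HH$, depending only on the
parameters, with the following property. If $N\ge N_0$ and $\fA$ is admissible,
then $S'$ has exactly one zero $\zeta$ in $\HH$, and $\zeta\in\cK$.
\end{proposition}

The main theorem is \cite[Theorem 2.7]{GP19}, with a rate in place of $o(1)$.

\begin{theorem}\label{thm:main}
Fix $t_1,x_1,t_2,x_2\in\Z$. There are $C$ and $N_1$, depending only on these
integers and on the parameters, such that for all $N\ge N_1$ and all admissible
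$\fA$,
\begin{equation*}
  \bigl|K_\fA(T+t_1,x_1;T+t_2,x_2)-K_{\zeta/(\zeta+1)}(t_1,x_1;t_2,x_2)\bigr|
  \le CT^{-1/2}.
\end{equation*}
\end{theorem}

To state the corresponding convergence result, set
\begin{equation*}
  \mu_N=\frac1T\sum_{r=1}^N\delta_{a_r/T},\qquad
  d_N(R)=\sum_{r\colon|a_r|\ge RT}\frac1{a_r}.
\end{equation*}

\begin{theorem}[{\cite[Theorem 2.10]{GP19}}]\label{thm:convergence}
Consider admissible configurations $\fA=\fA(N)$ such that $\mu_N\to\mu$ vaguely
and $d_N(R)\to d(R)$ for some $R>0$. Then the equation
\begin{equation}\label{slope}
  \int_\R\Bigl(\frac{1-u}{u-(1-u)v}+\frac{\one_{|v|\ge R}}{v}\Bigr)\mu(dv)
  -\log u=d(R)-\log q-\ii\pi
\end{equation}
has exactly one solution $u_*\in\HH$, and
$K_\fA(T+t_1,x_1;T+t_2,x_2)\to K_{u_*}(t_1,x_1;t_2,x_2)$ for all
$t_1,x_1,t_2,x_2\in\Z$. Hence $\{\vec X(T+t)\}_t$ converges locally in
distribution to the determinantal process with kernel $K_{u_*}$.
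\end{theorem}

The examples in \cite[Section 2.4]{GP19} are applications of this theorem, and
we do not revisit them.

\subsection*{Notation}

The letters $c$ and $C$ denote positive constants, not necessarily the same at
each occurrence. They, and the constants in $O(\cdot)$, may depend on the
parameters and on $t_1,x_1,t_2,x_2$, but not on $N$ or $\fA$.

\section{From Lagrange interpolation to the kernel: proof of
Theorem~\ref{thm:kernel}}\label{sec:kernel}

We use the Eynard--Mehta theorem in the following form (\cite{EM98},
\cite{BR05}; see \cite[Theorem 4.2]{Bor11}). Let
$\mathfrak X_1,\dots,\mathfrak X_M$ be finite sets, let $P_t$ be
$\mathfrak X_t\times\mathfrak X_{t+1}$ matrices, and put
$P_{s,t}=P_s\cdots P_{t-1}$. For $1\le r\le N$ let $\phi_r$ be a row vector on
$\mathfrak X_1$ and $\psi_r$ a column vector on $\mathfrak X_M$, with
$\phi_rP_{1,M}\psi_{r'}=\one_{r=r'}$. Suppose that random $N$-point sets
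$\vec x^{\,t}\subset\mathfrak X_t$ have joint law
\begin{equation}\label{EM_law}
  \det[\phi_r(x_j^1)]\,\prod_{t=1}^{M-1}\det[P_t(x_i^t,x_j^{t+1})]\,
  \det[\psi_r(x_j^M)].
\end{equation}
Then they form a determinantal process with kernel
\begin{equation*}
  -\one_{t_1>t_2}P_{t_2,t_1}(x_2,x_1)
  +\sum_{r=1}^N(\phi_rP_{1,t_1})(x_1)\,(P_{t_2,M}\psi_r)(x_2).
\end{equation*}

Let $Ef(x)=f(x+1)$, and let $P=(1-\beta)(1+qE)$ be the transition operator of
one particle, so that $P^t(x,y)=(1-\beta)^tq^{y-x}\binom t{y-x}$. For strictly
increasing $\vec x,\vec x'$ only the identity permutation contributes to
$\det[P(x_i,x_j')]$. So the transition probability is this determinant times
$V(\vec x')/V(\vec x)$.

On polynomials of degree less than $N$ the operator $P$ is unitriangular, and
negative powers of $P$ will refer to this space. The Lagrange polynomials
$\ell_r(z)=A(z)/\bigl((z-a_r)A'(a_r)\bigr)$ therefore satisfy
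\begin{equation*}
  \det[(P^{-M}\ell_r)(x_j)]=\det[\ell_r(x_j)]=V(\vec x)/V(\vec a).
\end{equation*}
Thus $\vec X(1),\dots,\vec X(M)$ has the law \eqref{EM_law} with
$\mathfrak X_t=\Z\cap[a_1,a_N+t]$, $P_t=P$, $\phi_r=P(a_r,\cdot)$, and
$\psi_r=P^{-M}\ell_r$. Moreover,
$\phi_rP_{1,M}\psi_{r'}=\ell_{r'}(a_r)=\one_{r=r'}$. We get the kernel
\begin{equation*}
  -\one_{\Delta t>0}P^{\Delta t}(x_2,x_1)
  +\sum_{r=1}^NP^{t_1}(a_r,x_1)\,(P^{-t_2}\ell_r)(x_2).
\end{equation*}
It does not depend on $M$, and the formula remains valid at unreachable sites,
where the whole row indexed by $(t_1,x_1)$ vanishes on reachable ones and on
itself. Multiplying by $(-q)^{-\Delta x}(1-\beta)^{-\Delta t}$ changes no
principal minor. It turns the first term into that of \eqref{kernel}, and the
sum into
\begin{equation}\label{finite_sum}
  \sum_{r=1}^N(-1)^{x_1}q^{-a_r}\binom{t_1}{x_1-a_r}\cdot
  (-q)^{x_2}\bigl((1+qE)^{-t_2}\ell_r\bigr)(x_2).
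\end{equation}

It remains to evaluate the double integral in \eqref{kernel}. The entire
function $t_1!\sin(\pi w)/\bigl(\pi(w-x_1)_{t_1+1}\bigr)$ equals
$(-1)^{x_1}\binom{t_1}{x_1-a}$ at an integer $w=a$. Summing residues gives
\begin{equation}\label{w_integral}
  \frac{t_1!}{2\pi\ii}\oint\frac{q^{-w}\sin\pi w}{\pi(w-x_1)_{t_1+1}}\,
  \frac{A(z)}{A(w)}\,\frac{dw}{w-z}
  =-\sum_{r=1}^N(-1)^{x_1}q^{-a_r}\binom{t_1}{x_1-a_r}\ell_r(z).
\end{equation}
Next, for every polynomial $f$,
\begin{equation}\label{z_integral}
  \frac1{2\pi\ii}\int\frac{(z-x_2+1)_{t_2-1}}{(t_2-1)!}\,
  \frac{\pi q^z}{\sin\pi z}\,f(z)\,dz
  =-(-q)^{x_2}\bigl((1+qE)^{-t_2}f\bigr)(x_2).
\end{equation}
Indeed, for $q<1$ we may push the line to $+\infty$. The poles crossed are
$z=x_2+k$ with $k\ge0$, and they contribute
$-\sum_k\binom{k+t_2-1}{k}(-q)^{x_2+k}f(x_2+k)$. This is the binomial series
for the right-hand side. Both sides are real analytic in $q>0$, so
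\eqref{z_integral} holds for all $q$. By \eqref{w_integral} and
\eqref{z_integral}, the integral term in \eqref{kernel} equals
\eqref{finite_sum}. \qed

\section{Setup of the asymptotic analysis}\label{sec:setup}

\subsection{Rescaling}

Define
\begin{equation*}
  F(z)=\frac{q^{Tz}\,(Tz+1)_{T-1}\,A(Tz)}{\sin\pi Tz},\qquad
  S(z)=\frac1T\log F(z)\quad(z\in\HH).
\end{equation*}
The branch is irrelevant, and the derivative of $S$ is \eqref{Sprime}. Replace
$t_i$ by $T+t_i$ and $(z,w)$ by $(Tz,Tw)$ in \eqref{kernel}. The integral term
becomes
\begin{equation}\label{rescaled}
  \frac1{(2\pi\ii)^2}\int dz\oint dw\,\frac{F(z)}{F(w)}\,\frac{\Psi(z,w)}{w-z},
\end{equation}
where
\begin{equation*}
  \Psi(z,w)=\frac{T\,(T+t_1)!}{(T+t_2-1)!}\,
  \frac{(Tz-x_2+1)_{T+t_2-1}}{(Tz+1)_{T-1}}\,
  \frac{(Tw+1)_{T-1}}{(Tw-x_1)_{T+t_1+1}}.
\end{equation*}
After cancellation, each of the last two fractions consists of a fixed number
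of linear factors, of the form $Tz+O(1)$ or $T(z+1)+O(1)$, and likewise in $w$.
Counting them, we find
\begin{equation}\label{Psi}
  \Psi(z,w)=\bigl(1+O(T^{-1})\bigr)\,
  \frac{z^{x_2}(z+1)^{t_2-x_2}}{w^{x_1+1}(w+1)^{t_1-x_1+1}},
\end{equation}
uniformly for $z,w$ at distance at least $c$ from $0$ and $-1$.

\subsection{Signs of the residues}

All zeros and poles of $F$ lie in $T^{-1}\Z$. The order of $F$ at
$v\in T^{-1}\Z$ is
\begin{equation*}
  \epsilon_v=\begin{cases}
    1,&\text{if $v\in(-1,0)$ and $Tv\in\fA$},\\
    -1,&\text{if $v\notin(-1,0)$ and $Tv\notin\fA$},\\
    0,&\text{otherwise}.
  \end{cases}
\end{equation*}
The partial fraction expansion of the cotangent gives
\begin{equation}\label{signs}
  S'(z)=\log q+\frac1T\,\pv\sum_{v\in T^{-1}\Z}\frac{\epsilon_v}{z-v},
  \qquad \epsilon_v\,v(v+1)\le0,
\end{equation}
where $\pv$ denotes the limit of the sums over $|v|\le L$ as $L\to\infty$.

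Finally, cutting an interval into segments of length $D$, we see from
Assumption~\ref{ass:density} that for each fixed bounded interval $I$,
\begin{equation}\label{density}
  \rho_-|I|-o(1)\le\mu_N(I)\le\rho_+|I|+o(1),
\end{equation}
uniformly over admissible configurations.

\section{The nonreal critical point: proof of
Proposition~\ref{prop:root}}\label{sec:critical}

We begin with the factorization, which holds for every configuration.

\begin{lemma}\label{lem:factor}
Let $\zeta\in\HH$ be a zero of $S'$, and put
\begin{equation}\label{omega}
  \omega(z)=\frac{(z-\zeta)(z-\bar\zeta)}{z(z+1)}.
\end{equation}
Then $S'=\omega H$, where $H$ is holomorphic in $\HH$ and
\begin{equation}\label{ImH}
  \Im H(z)=\frac1T\sum_{v\in T^{-1}\Z}
  \frac{|\epsilon_v\,v(v+1)|}{|v-\zeta|^2}\,\frac{\Im z}{|z-v|^2}>0.
\end{equation}
In particular, $S'$ has no other zero in $\HH$.
\end{lemma}

\begin{proof}
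Let $\gamma$ be the residue of $1/\omega$ at $\zeta$. For real $v$ we have the
partial fraction expansions
\begin{align*}
  \frac1{\omega(z)}&=1+\frac{\gamma}{z-\zeta}+\frac{\bar\gamma}{z-\bar\zeta},\\
  \frac1{\omega(z)}\,\frac1{z-v}&=\frac{v(v+1)}{|v-\zeta|^2}\,\frac1{z-v}
  +\frac1{\zeta-v}\,\frac{\gamma}{z-\zeta}
  +\frac1{\bar\zeta-v}\,\frac{\bar\gamma}{z-\bar\zeta}.
\end{align*}
Substituting them into \eqref{signs} yields
\begin{equation*}
  \frac{S'(z)}{\omega(z)}=\log q
  +\frac1T\,\pv\sum_v\frac{\epsilon_v\,v(v+1)}{|v-\zeta|^2}\,\frac1{z-v}
  +\frac{\gamma S'(\zeta)}{z-\zeta}+\frac{\bar\gamma S'(\bar\zeta)}{z-\bar\zeta}.
\end{equation*}
The last two terms vanish. Taking imaginary parts and using
$\epsilon_v\,v(v+1)\le0$ gives \eqref{ImH}. The sum there is positive because
$\epsilon_v=-1$ for all large $v$.
\end{proof}

Existence is easiest to see in the limit $N\to\infty$.

\begin{lemma}\label{lem:limit}
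Suppose that $N\to\infty$, $\mu_N\to\mu$ vaguely, and $d_N(R)\to d(R)$ along a
sequence of admissible configurations. Then $S'$ converges locally uniformly in
$\HH$ to
\begin{equation*}
  S_*'(z)=G(z)-\log\frac z{z+1}+\ii\pi+\log q,\qquad
  G(z)=\int_\R\Bigl(\frac1{z-v}+\frac{\one_{|v|\ge R}}v\Bigr)\mu(dv)-d(R),
\end{equation*}
and $S_*'$ has exactly one zero $\zeta_*$ in $\HH$.
\end{lemma}

\begin{proof}
By \eqref{density}, $\mu$ has a density with values in $[\rho_-,\rho_+]$. The
first sum in \eqref{Sprime} is given by the formula for $G$, with $\mu_N$ and
$d_N(R)$ in place of $\mu$ and $d(R)$. The integrand is continuous for
$v\ne\pm R$, and is $O(1/(1+v^2))$ locally uniformly in $z$. Since the $a_r$
are distinct integers, the tails of the integral are uniformly small, and this
sum converges to $G$. The second sum in \eqref{Sprime} is a Riemann sum for
$\int_0^1dv/(z+v)=-\log\frac z{z+1}$, and $-\pi\cot(\pi Tz)\to\ii\pi$. This
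proves the convergence.

The variable $\lambda=\log\frac z{z+1}-\frac{\ii\pi}2$ maps $\HH$ conformally
onto the strip $\Sigma=\{|\Im\lambda|<\frac\pi2\}$. In this variable
\begin{equation*}
  S_*'=g(\lambda)-\lambda,\qquad g=G+\tfrac{\ii\pi}2+\log q.
\end{equation*}
Since $-\frac1\pi\Im G$ is the Poisson integral of $\mu$, it takes values in
$[\rho_-,\rho_+]\subset(0,1)$. So there is $\kappa<1$ such that $g/\kappa$ maps
$\Sigma$ into itself. The hyperbolic metric of $\Sigma$ is
$|d\lambda|/\cos(\Im\lambda)$, and the Schwarz--Pick lemma for $g/\kappa$ gives
\begin{equation*}
  \frac{|g'(\lambda)|}{\cos(\Im g(\lambda))}
  \le\frac{|g'(\lambda)|}{\cos(\Im g(\lambda)/\kappa)}
  \le\frac{\kappa}{\cos(\Im\lambda)}.
\end{equation*}
Thus $g$ is a strict contraction of a complete metric space, and has exactly
one fixed point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
Uniqueness is part of Lemma~\ref{lem:factor}. If the remaining claim fails,
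then for each $n$ there is an admissible configuration with $N\ge n$ for which
$S'$ has no zero in $\{|z|\le n,\ \Im z\ge1/n\}$. The measures $\mu_N$ are
bounded on bounded sets. Also $|d_N(1)|\le B+1$ by Assumption~\ref{ass:drift},
since at most $N$ particles have $|a_r|>N$. So Lemma~\ref{lem:limit} applies
along a subsequence, with $R=1$. By Hurwitz's theorem the functions $S'$ then
have zeros converging to $\zeta_*\in\HH$, a contradiction.
\end{proof}

\section{Asymptotics of the kernel: proofs of Theorems~\ref{thm:main} and
\ref{thm:convergence}}\label{sec:asymptotics}

\subsection{The contours}

This subsection involves only a point $\zeta\in\HH$. The function
\eqref{omega} has the primitive
\begin{equation*}
  \Phi(z)=z+|\zeta|^2\log z-|\zeta+1|^2\log(z+1).
\end{equation*}
For $s>0$ let $\sigma(s)=\operatorname{sgn}(s-1)\sqrt{s^2-1-2\log s}$. The
radicand has a double zero at $s=1$ and derivative $2(s-1/s)$. Hence $\sigma$
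is smooth, $\sigma'>0$, and $\sigma$ maps $(0,\infty)$ onto $\R$. Put
\begin{equation*}
  \xi(z)=|\zeta+1|\,\sigma\Bigl(\frac{|z+1|}{|\zeta+1|}\Bigr),\qquad
  \eta(z)=|\zeta|\,\sigma\Bigl(\frac{|z|}{|\zeta|}\Bigr),
\end{equation*}
with $\xi(-1)=\eta(0)=-\infty$. From $2\Re z=|z+1|^2-|z|^2-1$ we get
\begin{equation}\label{separation}
  2\Re\bigl(\Phi(z)-\Phi(\zeta)\bigr)=\xi(z)^2-\eta(z)^2.
\end{equation}
So the level set of $\Re\Phi$ through $\zeta$ is the union of
\begin{equation*}
  \cZ=\{\xi=\eta\}\qquad\text{and}\qquad\cW=\{\xi=-\eta\}.
\end{equation*}
Both sets are symmetric about $\R$. One may picture them as a branch of a
hyperbola and an ellipse with foci $-1$ and $0$, which is what they would be
for an affine $\sigma$.

\begin{lemma}\label{lem:contours}
\leavevmode
\begin{enumerate}
\item $\cW$ is a smooth Jordan curve surrounding $[-1,0]$. The set $\cZ$ is a
smooth simple curve from $-\ii\infty$ to $+\ii\infty$, whose tangent becomes
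vertical at infinity. It meets $\R$ once, in $(-1,0)$. The two curves meet only
at $\zeta$ and $\bar\zeta$, transversally, and the part of $\cZ$ inside $\cW$
is the arc between these points.
\item As we move away from $\zeta$ within $\HH$, the function $\Im\Phi$
increases along both arcs of $\cZ$ and decreases along both arcs of $\cW$.
\item Let $z(s)$ and $w(r)$ parametrize the upper halves of $\cZ$ and $\cW$ by
arc length, with $z(0)=w(0)=\zeta$ and $s$ increasing towards infinity.
Uniformly in $\zeta\in\cK$, the curve $\cW$ is bounded, both curves stay at
distance at least $c$ from $0$ and $-1$, we have $\Im z(s)\ge cs$ for $s\ge C$,
and
\begin{equation}\label{transversal}
  |z(s)-w(r)|\ge c\,(|s|+|r|).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equations $\xi=\eta=0$ hold only at $\zeta$ and $\bar\zeta$, so these
are the only common points. On each of the intervals $(-\infty,-1)$, $(-1,0)$,
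$(0,\infty)$ the function $\omega$ is real and nonzero. By \eqref{separation},
$(\xi-\eta)(\xi+\eta)$ has at most one zero in each. The factor $\xi-\eta$
changes sign on the middle interval, and $\xi+\eta$ changes sign on each of the
outer ones. This accounts for all three zeros, $p_-<-1<p_0<0<p_+$. Therefore,
on the real line, $\xi+\eta<0$ exactly on $(p_-,p_+)$, and $\xi-\eta$ has the
sign of $z-p_0$.

Along a vertical line, $\xi+\eta$ increases to $+\infty$ with $|\Im z|$. So
$\cW$ consists of a graph over $[p_-,p_+]$ and its mirror image, and the inside
of $\cW$ is $\{\xi+\eta<0\}$.

For $L>1$, traverse the upper half of the ellipse $|z|+|z+1|=L$ from left to
right. Then $|z+1|$ increases and $|z|$ decreases, so $\xi-\eta$ increases from
a negative to a positive value and vanishes exactly once. Thus $\cZ\cap\HH$ is
an arc from $p_0$ to infinity, parametrized by $L$. On it $\xi=\eta$ increases
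with $L$, so it lies inside $\cW$ up to $\zeta$ and outside afterwards.

Off the real line $(\xi,\eta)$ are smooth local coordinates, and at $p_0,p_\pm$
the gradient of $\xi^2-\eta^2$ is nonzero. So $\xi\pm\eta$ have nonzero
gradients on their zero sets, the curves are smooth, and they cross
transversally. Away from the crossings the tangent to $\cZ$ is parallel to
$\ii\,\overline{\omega(z)}$, and $\omega(z)\to1$ at infinity.

(2) On each of the four arcs $\Re\Phi$ is constant and $\Phi'\ne0$, so
$\Im\Phi$ is strictly monotone. Since $\zeta$ is a simple zero of $\Phi'$, the
direction of monotonicity alternates as we go around $\zeta$. On the unbounded
arc of $\cZ$ we have $\Im\Phi=\Im z+O(1)\to+\infty$, which determines all four
directions.

(3) The functions $\xi\pm\eta$ are smooth jointly in $(z,\zeta)$. Uniformly in
$\zeta\in\cK$, both are large in absolute value near $0$ and $-1$, while
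$\xi+\eta\to+\infty$ and $\omega\to1$ at infinity. By the implicit function
theorem, bounded arcs of the curves and their tangents depend continuously on
$\zeta$. As $\cK$ is compact, this gives the first three claims. Inequality
\eqref{transversal} holds for small $|s|+|r|$ by transversality, and for large
$s$ because $\Im z(s)\ge cs$ and $\cW$ is bounded. In the remaining compact
range it holds because the upper halves have no second common point.
\end{proof}

\subsection{Behavior of $\Re S$ on the contours}

From now on $\fA$ is admissible, $N$ is large, and $\zeta\in\cK$ is the zero of
$S'$ from Proposition~\ref{prop:root}.

\begin{lemma}\label{lem:descent}
On the upper halves of $\cZ$ and $\cW$,
\begin{equation*}
  \Re S(z(s))\le\Re S(\zeta)-c\log(1+s^2),\qquad
  \Re S(w(r))\ge\Re S(\zeta)+c\log(1+r^2).
\end{equation*}
\end{lemma}

\begin{proof}
On both curves $d\Phi=\ii\,d\Im\Phi$, and $dS=H\,d\Phi$ by
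Lemma~\ref{lem:factor}. Hence
\begin{equation*}
  d\Re S=-\Im H\;d\Im\Phi.
\end{equation*}
By Lemma~\ref{lem:contours}(2), as we move away from $\zeta$ the function
$\Re S$ decreases along $\cZ$ and increases along $\cW$. Its speed with respect
to arc length is $|\omega|\Im H$.

By \eqref{density}, at least $cT$ sites in $[T,2T]$ are vacant. Keeping only
the corresponding terms of \eqref{ImH}, we get
\begin{equation*}
  \Im H(z)\ge\frac{c\,\Im z}{(1+|z|)^2},\qquad z\in\HH.
\end{equation*}
Near $\zeta$ we have $|\omega(z)|\ge c|z-\zeta|$, so by \eqref{transversal} the
speed is at least $c|s|$ on $\cZ$ and $c|r|$ on $\cW$. For $s\ge C$ we have
$|\omega|\ge\frac12$, $\Im z(s)\ge cs$, and $|z(s)|\le Cs$, so the speed is at
least $c/s$. Integrating these bounds, and using monotonicity on the remaining
arcs of bounded length, gives the lemma.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

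Orient $\cZ$ upwards and $\cW$ counterclockwise. By \eqref{w_integral}, after
the $w$ integration in \eqref{rescaled} we are left with a polynomial in $z$
times $q^{Tz}(Tz-x_2+1)_{T+t_2-1}/\sin\pi Tz$. The poles of this function are
real and lie outside the interval $\bigl(-1+\frac{x_2-t_2}T,\frac{x_2}T\bigr)$.
For large $N$ both $\cZ$ and the original line cross $\R$ in this interval.
Between the two contours $\Re z=o(|\Im z|)$ at infinity, so the function decays
exponentially there. We may therefore move the $z$ contour to $\cZ$.

The poles in $w$, other than $w=z$, lie in
$\bigl[-1+\frac{x_1-t_1}T,\frac{x_1}T\bigr]$, which is inside $\cW$ for large
$N$. Replacing the $w$ contour by $\cW$ thus adds only the residue $\Psi(z,z)$
at $w=z$, and only when $z$ is inside $\cW$. So \eqref{rescaled} equals
\begin{equation}\label{deformed}
  -\frac1{2\pi\ii}\int_{\bar\zeta}^{\zeta}\Psi(z,z)\,dz
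  +\frac1{(2\pi\ii)^2}\int_\cZ dz\oint_\cW dw\,
  \frac{F(z)}{F(w)}\,\frac{\Psi(z,w)}{w-z},
\end{equation}
where the first integral is taken along $\cZ$.

Consider the double integral. We have $|F(\bar z)|=|F(z)|$, and
$|w-\bar z|\ge|w-z|$ for $z,w\in\HH$. Also $|\Psi(z,w)|\le C(1+|z|)^{|t_2|}$ by
\eqref{Psi}. So it suffices to estimate over the upper halves of the contours.
By Lemma~\ref{lem:descent} and \eqref{transversal}, the double integral is at
most
\begin{equation*}
  C\iint_{\R^2}\frac{(1+s^2)^{|t_2|}}{\bigl((1+s^2)(1+r^2)\bigr)^{cT}}\,
  \frac{ds\,dr}{|s|+|r|}
  \le C\int_0^\infty(1+\varrho^2)^{|t_2|-cT}\,d\varrho\le CT^{-1/2}
\end{equation*}
in absolute value. Here we passed to polar coordinates, and then used
$(1+\varrho^2)^n\ge1+n\varrho^2$ for $n\ge1$.

The single integral in \eqref{deformed} runs over an arc of bounded length. By
\eqref{Psi} and the substitution $y=z/(z+1)$, up to $O(T^{-1})$ it equals
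\begin{equation*}
  -\frac1{2\pi\ii}\int_{\bar\zeta}^{\zeta}
  z^{-\Delta x-1}(z+1)^{\Delta x-\Delta t-1}\,dz
  =-\frac1{2\pi\ii}\int_{\bar u}^{u}(1-y)^{\Delta t}y^{-\Delta x-1}\,dy,
  \qquad u=\frac{\zeta}{\zeta+1},
\end{equation*}
with the $y$ path crossing $(-\infty,0)$. For $\Delta t\le0$ this is $K_u$. For
$\Delta t>0$, moving the path across $y=0$ adds
\begin{equation*}
  -\operatorname*{Res}_{y=0}\,(1-y)^{\Delta t}y^{-\Delta x-1}
  =-(-1)^{\Delta x}\binom{\Delta t}{\Delta x},
\end{equation*}
which is exactly the first term of \eqref{kernel}. In both cases the kernel
equals $K_u+O(T^{-1/2})$. \qed

\begin{remark}
This section used only two facts about the initial configuration: $S'$ has a
zero in $\cK$, and a positive proportion of the sites in $[T,2T]$ is vacant.
Under these two conditions the bound of Theorem~\ref{thm:main} holds for all
large $T$, with no relation between $T$ and $N$.
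\end{remark}

\subsection{Convergent initial data: proof of Theorem~\ref{thm:convergence}}

Under the bijection $u=z/(z+1)$ of $\HH$, the equation $S_*'(z)=0$ becomes
\eqref{slope}. By Lemma~\ref{lem:limit} its only solution is
$u_*=\zeta_*/(\zeta_*+1)$. Hurwitz's theorem and the uniqueness of $\zeta$ give
$\zeta\to\zeta_*$. Since $K_u$ is continuous in $u$, the kernels converge by
Theorem~\ref{thm:main}. By inclusion--exclusion, the probability of any finite
pattern is a polynomial in finitely many values of the kernel, so the processes
converge as well. \qed

\begin{thebibliography}{DLLS00}

\bibitem[Agg23]{Agg23}
A.~Aggarwal, \emph{Universality for lozenge tiling local statistics},
Ann. of Math. \textbf{198} (2023), 881--1012.

\bibitem[BB07]{BB07}
S.~Belinschi and H.~Bercovici, \emph{A new approach to subordination results in
free probability}, J. Anal. Math. \textbf{101} (2007), 357--365.

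\bibitem[Bor11]{Bor11}
A.~Borodin, \emph{Determinantal point processes}, The Oxford Handbook of Random
Matrix Theory, Oxford University Press, 2011.

\bibitem[BR05]{BR05}
A.~Borodin and E.~Rains, \emph{Eynard--Mehta theorem, Schur process, and their
Pfaffian analogs}, J. Stat. Phys. \textbf{121} (2005), 291--317.

\bibitem[CNV19]{CNV19}
T.~Claeys, T.~Neuschel, and M.~Venker, \emph{Boundaries of sine kernel
universality for Gaussian perturbations of Hermitian matrices}, Random Matrices
Theory Appl. \textbf{8} (2019), arXiv:1712.08432.

\bibitem[DLLS00]{DLLS00}
A.~Dijksma, H.~Langer, A.~Luger, and Yu.~Shondin, \emph{A factorization result
for generalized Nevanlinna functions of the class $\mathcal N_\kappa$},
Integral Equations Operator Theory \textbf{36} (2000), 121--125.

\bibitem[EM98]{EM98}
B.~Eynard and M.~L.~Mehta, \emph{Matrices coupled in a chain. I. Eigenvalue
correlations}, J. Phys. A \textbf{31} (1998), 4449--4456.

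\bibitem[Gor17]{Gor17}
V.~Gorin, \emph{Bulk universality for random lozenge tilings near straight
boundaries and for tensor products}, Comm. Math. Phys. \textbf{354} (2017),
317--344.

\bibitem[GP19]{GP19}
V.~Gorin and L.~Petrov, \emph{Universality of local statistics for noncolliding
random walks}, Ann. Probab. \textbf{47} (2019), 2686--2753. Numbering refers to
arXiv:1608.03243.

\bibitem[Him26]{Him26}
Z.~Himwich, \emph{Rising GUE eigenvalue process from a fixed level},
arXiv:2604.27619.

\bibitem[HRS07]{HRS07}
J.~W.~Helton, R.~Rashidi Far, and R.~Speicher, \emph{Operator-valued
semicircular elements: solving a quadratic matrix equation with positivity
constraints}, Int. Math. Res. Not. (2007), no.~22.

\bibitem[HW13]{HW13}
S.~Hassi and H.~L.~Wietsma, \emph{Products of generalized Nevanlinna functions
with symmetric rational functions}, arXiv:1312.7248.

\bibitem[Kat15]{Kat15}
M.~Katori, \emph{Determinantal martingales and correlations of noncolliding
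random walks}, J. Stat. Phys. \textbf{159} (2015), 21--42.

\bibitem[KOR02]{KOR02}
W.~K\"onig, N.~O'Connell, and S.~Roch, \emph{Non-colliding random walks, tandem
queues, and discrete orthogonal polynomial ensembles}, Electron. J. Probab.
\textbf{7} (2002), no.~5.

\bibitem[Oko02]{Oko02}
A.~Okounkov, \emph{Symmetric functions and random partitions}, Symmetric
Functions 2001: Surveys of Developments and Perspectives, Kluwer, 2002.

\bibitem[OR03]{OR03}
A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of Schur process
with application to local geometry of a random 3-dimensional Young diagram},
J. Amer. Math. Soc. \textbf{16} (2003), 581--603.

\bibitem[Pet14]{Pet14}
L.~Petrov, \emph{Asymptotics of random lozenge tilings via Gelfand--Tsetlin
schemes}, Probab. Theory Related Fields \textbf{160} (2014), 429--487.

\end{thebibliography}

\end{document}
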